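# Optimal bounds in polynomial time for the difference between the Weil height and the Néron–Tate height on abelian varieties over $\overline{\mathbf Q}$

Claude

*Autonomous unpublished manuscript*

*Abstract.* For an abelian variety in a fixed projective space, we compute $n$ bits of the infimum and supremum of $h-\hat h$ on the algebraic points, in time polynomial in $n$ and in the size of the equations. For arbitrary polarized dynamical systems we reach precision $\varepsilon$ in time polynomial in the size and in $1/\varepsilon$, and we show that the $n$-bit problem is NP-hard already on the projective line.

## 1. Introduction

Let $X$ be an abelian variety over $\overline{\mathbf Q}$, let $h$ be a Weil height attached to a symmetric ample line bundle, and let $\hat h$ be the corresponding Néron–Tate height. We look for the best lower and upper bounds for $h-\hat h$ on $X(\overline{\mathbf Q})$.

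Following work of Silverman [15] and of Cremona, Prickett and Siksek [5], among others, Bruin [4] solved this problem for elliptic curves with an integral Weierstrass equation. He expressed both bounds as sums of local extrema and approximated the archimedean terms by subdivision, without an estimate of the running time. Müller and Stumpe [13] report that this method is slow even for moderate coefficients, and give a faster bound that is not optimal. Bounds that need not be optimal are also known for Jacobians of genus 2 [12] and for polynomial maps [8].

We extend Bruin's theorem to all polarized dynamical systems, with no integrality hypothesis, and show that the values of $h-\hat h$ are dense between the two bounds. For abelian varieties we compute the bounds in deterministic polynomial time, without factoring. As far as we know, this is new even for elliptic curves over $\mathbf Q$. Unless P = NP, the same cannot be done for general rational maps.

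### 1.1. Notation

For a place $v$ of a number field $K$, we write:

- $|\cdot|_v$ for the absolute value extending a usual one on $\mathbf Q$;
- $\|\cdot\|_v$ for the maximum norm of a vector, or of the coefficients of a polynomial;
- $n_v=[K_v:\mathbf Q_v]/[K:\mathbf Q]$.

We omit the index $v$ when the place is fixed.

### 1.2. Heights

A *system* over $K$ consists of:

- a geometrically integral closed subvariety $X\subset\mathbf P^N_K$ of dimension $g\ge1$, with affine cone $\hat X$;
- forms $F=(F_0,\dots,F_N)$ of degree $d\ge2$, without common zero on $X$, inducing a map $f\colon X\to X$;
- linear forms $\ell=(\ell_0,\dots,\ell_N)$ without common zero on $X$.

We put
$$h(P)=h_{\mathbf P^N}(\ell(P)),\qquad \hat h(P)=\lim_{n\to\infty}d^{-n}h(f^nP).$$
Every polarized dynamical system, with the Weil height given by any generating sections of its line bundle, takes this form once the bundle and the sections are raised to a suitable power. Both heights are then multiplied by the exponent.

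A system is *abelian* if $X$ is an abelian variety with given origin, $f=[2]$ and $d=4$. A Weierstrass equation gives an abelian system through the embedding $(1:x:y:x^2)$ and the forms $\ell=(1,x^2,0,0)$. Here $h$ is twice the height of $x$, and $F$ is found from the duplication formula by solving a linear system of bounded size. Similarly, the Kummer height of a principally polarized abelian variety is covered by $N=4^g-1$.

The *size* $s$ of a system is the total bit length of a monic integer polynomial defining $K=\mathbf Q(\gamma)$, of generators of the homogeneous ideal of $X$, of $F$ and $\ell$, and of the origin in the abelian case. Polynomials are written densely. **In complexity statements $N$ is fixed**, while $K$, $d$ and $X$ vary. By Bézout's theorem, $\deg X$ is polynomially bounded in $s$.

## 2. The difference $h-\hat h$

### 2.1. Local terms

For nonzero $x\in\hat X(\bar K_v)$, put $G_v(x)=\lim d^{-n}\log\|F^n(x)\|_v$ and
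$$\phi_v(x)=\log\|\ell(x)\|_v-G_v(x),\qquad \phi_{v,n}(x)=\log\|\ell(x)\|_v-d^{-n}\log\|\ell F^n(x)\|_v .$$
These two functions descend to $X$, and $\phi_v=\sum_{k\ge0}d^{-k}\phi_{v,1}\circ f^k$. Hence
$$\sup|\phi_v|\le2\sup|\phi_{v,1}|,\qquad \sup|\phi_v-\phi_{v,n}|\le d^{-n}\sup|\phi_v|.\tag{2.1}$$
They extend continuously to the complex or Berkovich analytification of $X$, and they vanish for almost all $v$ by the Nullstellensatz. Moreover,
$$h(P)-\hat h(P)=\sum_v n_v\cdot\bigl(\text{mean of $\phi_v$ over the conjugates of $P$ in }X(\bar K_v)\bigr).\tag{2.2}$$
Let $m_v$ and $M_v$ be the infimum and supremum of $\phi_v$ on $X(\bar K_v)$.

### 2.2. The main theorem

**Theorem 2.1.**

(a) *For every system, the closure of $\{h(P)-\hat h(P):P\in X(\overline{\mathbf Q})\}$ is the interval*
$$\Bigl[\sum_v n_vm_v,\ \sum_v n_vM_v\Bigr].$$

(b) *A deterministic algorithm computes the endpoints to within $\varepsilon$ in time polynomial in $s$ and $1/\varepsilon$.*

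(c) *For abelian systems, a deterministic algorithm does so in time polynomial in $s$ and $\log(1/\varepsilon)$. It finds the total contributions of the finite places exactly, as rational combinations of logarithms of integers.*

(d) *If the lower endpoint can be computed in time polynomial in $s$ and $\log(1/\varepsilon)$ for all rational maps of $\mathbf P^1_{\mathbf Q}$, with $h$ the usual height, then* P = NP.

Parts (b) and (c) are proved in §6, and part (d) in §7.

*Proof of (a).* The values lie in the interval by (2.2). For the converse we follow [4], replacing approximation on $\mathbf P^1$ by a theorem of Moret-Bailly [10, Théorème 1.3]. Let $U$ be a smooth geometrically connected $K$-variety. For finitely many $v$, let $L_v/K_v$ be finite Galois and let $U_v\subset U(L_v)$ be nonempty, open and Galois-stable. The theorem gives a point of $U(\bar K)$ whose $v$-adic conjugates all lie in $U_v$, for each of these $v$.

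Take for $U$ the smooth locus of $X$, and choose $t_v\in[m_v,M_v]$ at each place where $\phi_v\ne0$. The analytification of $X$ over the completion of $\bar K_v$ is connected, and $U(\bar K_v)$ is dense in it. So
$$U_v=\{P\in U(L_v):|\phi_v(P)-t_v|<\varepsilon\}$$
is nonempty for $L_v$ large enough. It is open and Galois-stable. By (2.2), the resulting global points give values tending to $\sum n_vt_v$ as $\varepsilon\to0$. ∎

### 2.3. Arbitrary Weierstrass equations

For elliptic curves the finite terms have a closed form. Given a Weierstrass equation over $K$, take $X=\mathbf P^1$ with its usual height, and
$$F(x,z)=(x^4-b_4x^2z^2-2b_6xz^3-b_8z^4,\ 4x^3z+b_2x^2z^2+2b_4xz^3+b_6z^4).$$
Then $G_v(x,1)=2\lambda_v+\frac16\log|\Delta|_v$, where $\lambda_v$ is the local height of [16, Chapter VI]. Thus our $\phi_v$ is that of [4] minus $\frac16\log|\Delta|_v$.

**Proposition 2.2.** *At a finite place $v$, put*
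$$\mu=\max\{|b_2|,|b_4|^{1/2},|b_6|^{1/3},|b_8|^{1/4}\},\qquad \beta=\max\{|b_4|/\mu^2,|b_6|/\mu^3,|b_8|/\mu^4\},$$
$$J=\log^+|j|,\qquad t=\min\{\log^+\mu,\,-\log\beta,\,J/2\}.$$
*Then, reading $t^2/J$ as $0$ when $J=0$,*
$$m_v=-\log^+\mu+t-\frac{t^2}J,\qquad M_v=\max\Bigl\{0,\ \frac J{12}-\frac16\log|\Delta|+\log^+(\mu\beta)\Bigr\}.$$

The proof is in §4.3. For an integral equation, $m_v=0$ and $M_v=J/12-\frac16\log|\Delta|$, so Theorem 2.1(a) contains [4, Théorème 2.1].

## 3. Preliminaries on algorithms and supremum norms

Besides linear algebra over $K$, we use two known algorithms.

**Real algebra** [1]. With a bounded number of variables, quantifier elimination over $\mathbf R$ takes polynomial time. In particular, a positive real number defined by such a formula has polynomially bounded logarithm. A complex embedding of $K$ costs two more real variables.

**Factor refinement** (Ge [7]). Given $\alpha_1,\dots,\alpha_k\in K^\times$, one can compute in polynomial time integers $e_{ij}$ and the norms of pairwise coprime ideals $\mathfrak b_j$ of $\mathbf Z_K$ such that $\alpha_i\mathbf Z_K=\prod_j\mathfrak b_j^{e_{ij}}$. The algorithm produces invertible ideals of an order; extending them to $\mathbf Z_K$ preserves norms and coprimality. Coprime bases are used in [11] to compute the height of a single point without factoring.

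Let $Q$ be a tuple of $N+1$ forms of equal positive degree without common zero on $X$, and let $P$ be a form. Let $u$ be a $(g+1)\times(N+1)$ matrix of indeterminates. The Chow form $\operatorname{Ch}(u)$ of $Q(X)$ vanishes exactly when $uQ$ has a zero on $X$.

Hence $y=uQ$ is a finite surjection from $\hat X_{K(u)}$ to $\mathbf A^{g+1}$, and the minimal polynomial of $P$ over $K(u,y)$ has coefficients in $K(u)[y]$. Clearing denominators gives an irreducible polynomial
$$R=\sum_{i=0}^k c_i(u,y)T^{k-i}\in K[u,y,T],\qquad c_0\in K[u].$$
It is a nonzero polynomial of least degree such that $R(u,uQ(x),P(x))$ vanishes on $\hat X$. By Bézout's theorem its degree is at most
$$\deg X\cdot\max\{\deg P,\,1+\deg Q\}^{(g+1)(N+2)}.$$
It can therefore be found by linear algebra in polynomial time.

The next lemma is a version, uniform in $v$, of the classical description of supremum norms by spectral values [2, §6.2].

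**Lemma 3.1.** *Let $v$ be finite. Let $W$ be the set of extensions of the $v$-adic Gauss norm of $K(u,y)$ to the function field of $\hat X_{K(u)}$. Then $\|Q\|_w=1$ for all $w\in W$, and*
$$\sup\{|P(x)|:x\in\hat X(\bar K_v),\ \|Q(x)\|\le1\}=\max_{i\ge1}\Bigl(\frac{\|c_i\|}{\|c_0\|}\Bigr)^{1/i}=\max_{w\in W}|P|_w .$$

*Proof.* Suppose that $u$ is an integral matrix over a valued extension of $K$, with $|\operatorname{Ch}(u)|=\|\operatorname{Ch}\|$. Then
$$\|uQ(x)\|=\|Q(x)\|\tag{3.1}$$
for every point $x$ of $\hat X$ over that field. Otherwise, changing one column of $u$ by a vector of norm less than $1$ would give $u'$ with $u'Q(x)=0$ and $\operatorname{Ch}(u')\ne0$. In particular $\|Q\|_w=\|y\|_w=1$.

Let $\rho$ be the middle term. It equals $\max_w|P|_w$ by the Newton polygon of $R$. If $\|Q(x)\|\le1$, taking Gauss norms in the identity $R(u,uQ(x),P(x))=0$ in $\bar K_v[u]$ gives $|P(x)|\le\rho$.

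Conversely, specialize $(u,y)$ to integral values in $\bar K_v$ at which $\operatorname{Ch}$ and all the $c_i$ attain their norms. Then $R(u,y,T)$ has a root of absolute value $\rho$. Over the locus $\operatorname{Ch}\ne0$, the map $(u,x)\mapsto(u,uQ(x),P(x))$ is finite, so its image is the whole hypersurface $R=0$. The root is thus $P(x)$ for some $x$ with $uQ(x)=y$, and $\|Q(x)\|\le1$ by (3.1). ∎

## 4. The functions $\phi_v$ at the finite places

### 4.1. Simultaneous approximation

By homogeneity, at every place
$$\begin{aligned}\sup\phi_{v,n}&=\log\sup\{\|\ell(x)\|:\|\ell F^n(x)\|\le1\},\\ \inf\phi_{v,n}&=-d^{-n}\log\sup\{\|\ell F^n(x)\|:\|\ell(x)\|\le1\}.\end{aligned}\tag{4.1}$$

**Lemma 4.1.** *One can compute in polynomial time an integer $a\ge1$ such that $|\phi_v|\le\log|a|_v^{-1}$ at all finite places. In time polynomial in $s$ and $d^n$, one can compute rational numbers $r_j^\pm$ and the norms of pairwise coprime ideals $\mathfrak a_j$ with product $a\mathbf Z_K$ such that*
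$$\inf\phi_{v,n}=r_j^-\log|a|_v^{-1},\qquad\sup\phi_{v,n}=r_j^+\log|a|_v^{-1}\qquad\text{for all }v\mid\mathfrak a_j .$$

*Proof.* Apply Lemma 3.1 to each coordinate in (4.1). This gives $2N+2$ polynomials $R$, independent of $v$.

For $n=1$, choose an integer $a_0\ge1$ such that $a_0c/c'\in\mathbf Z[\gamma]$ for all nonzero coefficients $c,c'$ of these polynomials. Then $|\phi_{v,1}|\le\log|a_0|_v^{-1}$, so $a=a_0^2$ works by (2.1).

For general $n$, apply factor refinement to $a$ and all the nonzero coefficients. Let the $\mathfrak a_j$ be the nontrivial powers of the $\mathfrak b_j$ occurring in $a$. For each coefficient $c$, the ratio $\log|c|_v/\log|a|_v$ is a known rational number, the same for all $v\mid\mathfrak a_j$. Lemma 3.1 then gives $r_j^\pm$. ∎

### 4.2. Denominators

For an abelian system, let $o\in\hat X(K)$ lift the origin. After permuting coordinates and scaling $o$ and $F$, we assume here and in §5 that
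$$o_0=1,\qquad F(o)=o.$$
Multiplying $F$ by $c$ subtracts $\frac13\log|c|_v$ from $\phi_v$, so this is harmless.

Rigidify $\mathcal L=\mathcal O_X(1)$ by $o$. The metric $\|\sigma\|(x)=|\sigma(x)|e^{-G_v(x)}$ makes the rigidified isomorphism $[2]^*\mathcal L\simeq\mathcal L^4$ an isometry. It is therefore the canonical metric, and $\phi_v=\max_j\log\|\ell_j\|$.

**Proposition 4.2.** *For an abelian system and $v\mid a$, the numbers $m_v/\log|a|_v$ and $M_v/\log|a|_v$ are rational. Their denominators are at most an effective bound $D_0$ that is polynomial in $s$.*

*Proof.* The field $k=K_v(X[15])$ has degree over $K_v$ bounded in terms of $g$, and $X$ has split semistable reduction over $k$. Rescale logarithms so that $\log|k^\times|=\mathbf Z$. Then $C=-\log|a|$ is a polynomially bounded positive integer, and $|\phi_v|\le C$. It suffices to bound the denominators of $m_v$ and $M_v$ in this unit.

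We recall the uniformization of $(X,\mathcal L)$; see [3], [6] and [9, §§2–3]. One has $X^{\rm an}=\mathcal E^{\rm an}/Y$, where $\mathcal E$ is an extension of an abelian variety $\mathcal B$ with good reduction by a split torus of rank $r\le g$. The map $\operatorname{trop}\colon\mathcal E^{\rm an}\to\mathbf R^r$ identifies $Y$ with a subgroup $\Lambda\subset\mathbf Z^r$ of finite index $\nu$. On $\mathcal E^{\rm an}$, the bundle $\mathcal L$ becomes the pullback of a rigidified ample bundle $\mathcal M$ on $\mathcal B$, which carries its model metric. The following facts hold.

1. There is a function $c(t)=\frac12t^{\mathsf T}St+b\cdot t$, with $S$ symmetric positive definite, such that $-\log\|\cdot\|_{\mathcal L}=-\log\|\cdot\|_{\mathcal M}+c\circ\operatorname{trop}$.
2. One has $c(\Lambda)\subset\mathbf Z$, and $S\Lambda$ is a subgroup of $\mathbf Z^r$ of index $\delta=h^0(\mathcal L)/h^0(\mathcal M)\le\deg X$.
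3. Each section $\sigma$ of $\mathcal L$ over $k$ has a Fourier expansion indexed by $m\in\mathbf Z^r$, whose coefficients have valuations $w_m(\sigma)\in\mathbf Z\cup\{\infty\}$. The minimum of $-\log\|\sigma\|_{\mathcal M}$ on $\operatorname{trop}^{-1}(t)$ is $\min_m(w_m(\sigma)+m\cdot t)$.

By fact 2, the entries of $\nu S$, $\delta S^{-1}$ and $2\nu b$ are integers. Put $w_m=\min_jw_m(\ell_j)$. By facts 1 and 3,
$$\psi(t):=c(t)+\min_m(w_m+m\cdot t)=-\max_{\operatorname{trop}^{-1}(t)}\phi_v\in[-C,C].$$

We first bound $\nu$. Given $t$, choose $m$ attaining the minimum. The quadratic function $t'\mapsto c(t')+w_m+m\cdot t'$ is at least $-C$ everywhere and at most $C$ at $t$. So its gradient $\eta=St+b+m$ at $t$ satisfies $\eta^{\mathsf T}S^{-1}\eta\le4C$. Since $t$ is arbitrary, this ellipsoid maps onto $\mathbf R^r/\mathbf Z^r$ and has volume at least $1$. Thus $\det S\ge(16C)^{-r}$, and
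$$\nu=\delta/\det S\le(16C)^g\deg X .$$

Minimizing $\psi$ now gives
$$-M_v=\inf_m\Bigl(w_m-\tfrac12(b+m)^{\mathsf T}S^{-1}(b+m)\Bigr)\in\frac1{8\nu^2\delta}\mathbf Z .$$

For $m_v$, apply Lemma 3.1 with $Q=\ell$. Each $w\in W$ defines a point $\xi_w$ of $X$ over a complete valued field, and (4.1) gives $\inf\phi_{v,n}=\min_w\phi_{v,n}(\xi_w)$. The finite set $W$ does not depend on $n$, so $m_v=\min_w\phi_v(\xi_w)$.

The extension of $K(u,y)$ in that lemma has degree $\deg X$, and the Gauss norm has the same value group as $K_v$. Hence $\xi_w$ is defined over a complete extension of $k$ with value group $\frac1e\mathbf Z$, where $e\le[k:K_v]\deg X$. It lifts to $\mathcal E$ over the same field, because the lattice $Y$ is split. Fact 1 gives
$$-\phi_v(\xi_w)\in c(\tfrac1e\mathbf Z^r)+\tfrac1e\mathbf Z\subset\frac1{2\nu e^2}\mathbf Z .\qquad∎$$

### 4.3. Proof of Proposition 2.2

Write $G(x)=G_v(x,1)$ and $\sigma=J/12-\frac16\log|\Delta|$. We use three consequences of [16, Theorems VI.4.1 and VI.4.2].

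- The minimum of $G$ is $-\sigma$.
- For an integral equation, $G=\log^+|x|$ at points with nonsingular reduction.
- On a Tate curve, for $|x|<1$, one has $G=-\tau+\tau^2/J$ with $\tau=\min\{-\log|x|,J/2\}$.

We have
$$M_v=\max\{\sigma,\ \sup(\log|x|-G)\},\qquad m_v=-\sup_{|x|\le1}G.$$
The second identity follows from (4.1), since polynomials attain their Gauss norms at points with unit coordinates.

Over $\bar K_v$, rescale the equation so that $x=cx'$ with $|c|=\mu$. Then $G=\log\mu+G'$ and $\sigma'=\sigma+\log\mu$. The $b_i'$ are integral, one of them is a unit, and $\beta=\max\{|b_4'|,|b_6'|,|b_8'|\}$. Change $y'$ so that $a_2'=a_6'=0$. The relations
$$(a_1')^2=b_2',\qquad (a_3')^2=b_6',\qquad (a_4')^2+a_1'a_3'a_4'=-b_8'$$
show that the new equation is integral. It suffices to prove
$$\sup(\log|x'|-G')=\max\{0,\sigma'+\log\beta\},\qquad\sup_{|x'|\le1/\mu}G'=\log^+\frac1\mu-t+\frac{t^2}J.\tag{4.2}$$

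If $\beta=1$, the reduction has no singular point with $x'=0$. So $G'=\log^+|x'|$ outside at most one residue class of units, on which $G'\le0$ because $F$ is integral. Since $t=0$, both formulas follow.

If $\beta<1$, then $b_2'$ is a unit and the reduction has a node at the origin. In particular $G'=\log|x'|$ for $|x'|\ge1$, and $\sigma'=J/4$. Up to a unit, the coordinate of the Tate model is $x'-r$ with $|r|<1$. On that model $b_2$ is a unit, and $b_4,b_6,b_8$ are divisible by the Tate parameter. The translation formulas for the $b_i$ therefore give
$$\max\{\beta,e^{-J}\}=\max\{|r|,e^{-J}\}.$$
For $|x'|<1$ we have $\log|x'-r|\le G'$ and $G'\ge-J/4$, the latter with equality at $x'=r$. As $|x'|\le\max\{|x'-r|,|r|\}$, this gives the first formula in (4.2). The second is clear if $\mu\le1$. If $\mu>1$, it holds because the least value of $\min\{-\log|x'-r|,J/2\}$ on $|x'|\le1/\mu$ is $t$. ∎

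## 5. The functions $\phi_v$ at the archimedean places

For any system, real algebra and (2.1) provide a polynomially bounded integer $C\ge1$ such that, at every infinite place,
$$|\phi_v|\le C,\qquad\bigl|\log\|x\|_v-G_v(x)\bigr|\le C.\tag{5.1}$$
For the rest of this section the system is abelian and an embedding $K\subset\mathbf C$ is fixed. We write $|w|$ for the Euclidean norm on $\mathbf C^g$.

**Lemma 5.1.** *There is a holomorphic map $\vartheta\colon\mathbf C^g\to\hat X(\mathbf C)\setminus\{0\}$, lifting a uniformization $\mathbf C^g/\Lambda\simeq X(\mathbf C)$, such that*
$$\vartheta(0)=o,\qquad F(\vartheta(w))=\vartheta(2w),\qquad G_v(\vartheta(w))=|w|^2 .$$
*The ball of radius $R_0=g(4C+2)^g\deg X$ maps onto $X(\mathbf C)$.*

*Proof.* Represent the coordinates by canonical theta functions for the Appell–Humbert data $(H,\chi)$ of $\mathcal L$, scaled so that $\vartheta(0)=o$. Choose a basis orthonormal for $\frac\pi2H$. Then
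$$\vartheta(w+\lambda)=\chi(\lambda)e^{2\langle w,\lambda\rangle+|\lambda|^2}\vartheta(w)\qquad(\lambda\in\Lambda),$$
so $\log\|\vartheta(w)\|-|w|^2$ is bounded. The ratio of the proportional vectors $F(\vartheta(w))$ and $\vartheta(2w)$ is thus a bounded entire function, and it equals $1$ at the origin. This gives the identities.

We now bound the periods from below, in the spirit of Masser's matrix lemma. Let $\lambda\in\Lambda$ with $0<\alpha=|\lambda|^2\le1$, and write $\chi(\lambda)=e^{2\pi i\beta}$. The function $\Psi(\zeta)=e^{-\alpha\zeta^2}\vartheta(\zeta\lambda)$ satisfies
$$\Psi(\zeta)=\sum_{m\in\beta+\mathbf Z}\Psi_me^{2\pi im\zeta},\qquad\bigl|\log\|\Psi(\zeta)\|-2\alpha(\Im\zeta)^2\bigr|\le C .$$
Integration along $\Im\zeta=-\pi m/(2\alpha)$ gives $\|\Psi_m\|\le e^{C-\pi^2m^2/(2\alpha)}$. Evaluation on $\Im\zeta=-\pi(\beta+\frac12)/(2\alpha)$ then gives
$$e^{-2C}\le\sum_{k\in\frac12+\mathbf Z}e^{-\pi^2k^2/(2\alpha)}\le e^{1-1/\alpha}.$$
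Hence every nonzero period has $|\lambda|^2\ge1/(2C+1)$.

The covolume of $\Lambda$ is $(\pi/2)^g\deg X/g!$. By Minkowski's second theorem, the product of its $2g$ successive minima is at most $2^g\deg X$. The last minimum is therefore at most $(4C+2)^g\deg X$, and the covering radius is at most $g$ times this. ∎

Following Poincaré's method of linearization, we obtain $\vartheta$ from its functional equation. The periods are never computed.

**Lemma 5.2.** *After a unitary change of variable, the Taylor coefficients of $\vartheta$ of degree at most $D$ can be computed to within $2^{-D}$ in time polynomial in $s$ and $D$.*

*Proof.* Let $\mathbf E$ be the vector of equations of $X$. Put $T=\ker d\mathbf E(o)$ and $J=dF(o)$. Then $T=\mathbf Co\oplus T'$, where $T'$ is the image of $d\vartheta(0)$, and $J$ acts by $4$ on $o$ and by $2$ on $T'$.

Compute a $K$-basis of the eigenspace $T'$. It defines an isomorphism $\theta_1\colon\mathbf C^g\to T'$, which equals $d\vartheta(0)A$ for some invertible matrix $A$. Expand
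$$\theta(z):=e^{q(z)}\vartheta(Az)=o+\theta_1(z)+\theta_2(z)+\cdots$$
in homogeneous parts, choosing the quadratic form $q$ so that the zeroth coordinate of $\theta_2$ vanishes. Then
$$\mathbf E(\theta)=0,\qquad F(\theta(z))=\theta(2z),\qquad G_v(\theta(z))=\Re q(z)+|Az|^2.\tag{5.2}$$

*Computing $\theta$.* In degree $k\ge2$, the first two identities read
$$d\mathbf E(o)\theta_k=\rho_k,\qquad(2^k-J)\theta_k=\rho_k'.$$
Here $\rho_k,\rho_k'$ are the parts of degree $k$ of fixed polynomials in $\theta-o$ without constant or linear terms, so they involve only $\theta_1,\dots,\theta_{k-1}$.

The first equation determines the component of $\theta_k$ in a fixed $K$-rational complement of $T$. Projecting the second onto $T$ determines the other components, after division by $2^k-2$ and $2^k-4$. For $k=2$, the normalization replaces the latter division. In particular $\theta$ is defined over $K$.

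Let $\alpha_k$ be the sum of the absolute values of the coefficients of $\theta_k$ at any infinite place. The recursion gives a computable $\Gamma\ge1$, independent of $k$ and with $\log\Gamma$ polynomial in $s$, such that
$$\alpha_1\le\Gamma,\qquad\alpha_k\le\Gamma\sum_{j\ge2}\ \sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}\alpha_{k_1}\cdots\alpha_{k_j}.$$
For $z=1/(8\Gamma^2)$ and $y=1/(4\Gamma)$ we have $\Gamma z+\Gamma y^2/(1-y)\le y$. Induction on partial sums gives
$$\sum_{k\ge1}\alpha_k(8\Gamma^2)^{-k}\le1/(4\Gamma).\tag{5.3}$$
If $b$ is a common denominator for $\theta_1$ and for the recursion up to degree $D$, induction also shows that $b^{2k-1}\theta_k$ has coefficients in $\mathbf Z[\gamma]$ for $k\le D$. So $\theta_1,\dots,\theta_D$ have polynomial size and are computed exactly in polynomial time.

*Computing $q$ and $A$.* By (5.3), we can evaluate $\theta$ on $\|z\|\le1/(16\Gamma^2)$ in time polynomial in $s$ and the number of bits required, and there $\|\theta-o\|\le\frac14$. We can then evaluate $G_v\circ\theta$ by
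$$G_v(x)=\log\|x\|+\sum_{k\ge0}4^{-k-1}\log\|F(x_k)\|,\qquad x_0=\frac x{\|x\|},\quad x_{k+1}=\frac{F(x_k)}{\|F(x_k)\|}.$$
Indeed, $|\log\|F(x_k)\||\le5C$ by (5.1). So the series converges geometrically, and each step loses a number of bits polynomial in $s$.

A bounded number of values of the real quadratic form in (5.2) now gives $q$ and $A^*A$. It also shows that their coefficients are at most $2^{s^{O(1)}}$. Cauchy's inequality gives $\|d\vartheta(0)w\|\le e^{C+1}|w|$. Hence $|Az|\ge e^{-C-1}\|\theta_1(z)\|$, and the entries of $A^{-1}$ are also at most $2^{s^{O(1)}}$.

After a unitary change of variable, $A$ is the Cholesky factor of $A^*A$. We compute it and expand $\vartheta(w)=e^{-q(A^{-1}w)}\theta(A^{-1}w)$. By the bounds just obtained, this loses polynomially many bits. ∎

**Corollary 5.3.** *For an abelian system and an infinite place $v$, the numbers $m_v$ and $M_v$ can be computed to within $2^{-n}$ in time polynomial in $s$ and $n$.*

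*Proof.* By Lemma 5.1, $e^{2m_v}$ and $e^{2M_v}$ are the extrema on $|w|\le R_0$ of
$$\max_j|\ell_j(\vartheta(w))|^2e^{-2|w|^2},$$
a function bounded below by $e^{-2C}$. By Cauchy's inequality on the ball of radius $2R_0$, the part of degree $k$ of $\vartheta$ has norm at most $2^{-k}e^{C+4R_0^2}$ on $|w|\le R_0$.

Since $R_0$ is polynomially bounded, we may truncate $\vartheta$ and the exponential at a degree polynomial in $s$ and $n$. Lemma 5.2 then gives rational polynomials $p_j$ in $2g$ real variables that approximate the functions under the maximum to within $2^{-n-2}e^{-2C}$. The extrema of $\max_jp_j$ on the ball are found to the same accuracy by bisection and real algebra. ∎

## 6. An algorithm

*Proof of Theorem 2.1(b).* Compute $a$ as in Lemma 4.1 and $C$ as in (5.1). Take the least $n\ge1$ with $d^n\ge2(C+\log a)/\varepsilon$. Then $d^n$ is polynomial in $s$ and $1/\varepsilon$. By (2.1), replacing every $\phi_v$ by $\phi_{v,n}$ changes each endpoint by at most $\varepsilon/2$.

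After this replacement, the finite places contribute
$$\frac1{[K:\mathbf Q]}\sum_jr_j^\pm\log\operatorname{Nm}\mathfrak a_j .\tag{6.1}$$
At the infinite places, we approximate (4.1) by bisection and real algebra in $2N+4$ variables. ∎

*Proof of Theorem 2.1(c).* Normalize $F$ as in §4.2 and compute $a$. Apply Lemma 4.1 with the least $n$ such that $4^n>2D_0^2$. This takes time polynomial in $s$.

For every $v\mid\mathfrak a_j$, the number $M_v/\log|a|_v^{-1}$ lies within $4^{-n}$ of $r_j^+$, by (2.1). By Proposition 4.2 it has denominator at most $D_0$. There is only one such fraction, and we find it by trying all denominators. We treat $m_v$ and $r_j^-$ in the same way.

Substituting these fractions in (6.1) gives the exact contributions of the finite places. Corollary 5.3 gives the others. ∎

The exponents in these running times depend on $N$ and are large. We have neither optimized nor implemented the algorithms.

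## 7. Rational maps of the projective line

We prove Theorem 2.1(d) by reduction from the NP-complete problem PARTITION: given positive integers $\omega_1,\dots,\omega_r$, decide whether $\sum\epsilon_j\omega_j=0$ for some signs $\epsilon_j$. The use of high frequencies on the unit circle to encode hard problems goes back to Plaisted [14].

In this section $s\ge2$ is the size of the instance. The constants in error terms $O(\cdot)$ are effective and at most $2^{s^{c_0}}$, for an absolute constant $c_0$.

### 7.1. A trigonometric polynomial

Let $b$ be the least integer with $2^b\ge100(\sum\omega_j)^2$, and put $m=rb+1$. For $0\le k<m$, set $a_k=\omega_j$ if $k=jb$ with $j\ge1$, and $a_k=0$ otherwise. Define
$$V(\theta)=-\sum_{i<k}a_ia_k\cos(2^i\theta)\cos(2^k\theta),\qquad V_0=\tfrac12\sum\omega_j^2 .$$
The function $-\sum_{i<j}\omega_i\omega_jt_it_j$ attains its maximum on $[-1,1]^r$ at a vertex $\epsilon$, where it equals $V_0-\frac12(\sum\epsilon_j\omega_j)^2$. Conversely, given $\epsilon$, the angle $\theta=\pi\sum_{\epsilon_j=-1}2^{-jb}$ satisfies $|\cos(2^{jb}\theta)-\epsilon_j|\le2\pi2^{-b}$ for all $j$. Therefore
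$$\max V\ge V_0-\tfrac1{10}\ \text{ if a partition exists},\qquad\max V\le V_0-\tfrac12\ \text{ otherwise}.\tag{7.1}$$

### 7.2. Perturbations of the squaring map

For small $\eta>0$, put
$$p_k(z)=z\,\frac{z+\eta a_k}{1+\eta a_kz}\exp(2^{k+1}\eta^2a_kz).$$
On $|z|\le4$ this function is holomorphic and equals $z^2+O(\eta)$. Let $z_0=e^{i\theta}$, $z_{k+1}=p_k(z_k)$ and $y_k=2^{-k}\log|z_k|$. Then $z_k=e^{i2^k\theta}+O(\eta)$.

For real $\alpha$ we have $|z+\alpha|^2-|1+\alpha z|^2=(1-\alpha^2)(|z|^2-1)$. It follows that
$$y_{k+1}=y_k+\eta^2a_k\Re z_k-\eta a_ky_k\Re z_k+O(\eta^2|y_k|+y_k^2).$$
Since $y_0=0$, induction gives $y_k=\eta^2\sum_{i<k}a_i\cos(2^i\theta)+O(\eta^3)$. Summing the recurrence, we obtain
$$y_m-\eta^2\sum_{k<m}a_k\Re z_k=\eta^3V(\theta)+O(\eta^4).\tag{7.2}$$
Fix a rational $\eta$ of polynomial bit length so small that these estimates apply, that $\frac34\le|z_k|\le\frac54$, and that the error in (7.2) is at most $\eta^3/20$.

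### 7.3. A single rational map

Consider the discs $\mathcal D_k=\{|x-Sk|\le2\}$ for $0\le k<m$, and the Lagrange polynomials $L_k$ of their centres. Choose an integer $S>4$ of polynomial bit length such that $|L_k-\delta_{ik}|\le\frac18$ on $\mathcal D_i$. Put $B=4S\,m!$.

Let $d\ge2$ be an integer, to be fixed below. For $x=Sk+z\in\mathcal D_k$, define
$$Q^*(x)=\exp(-2^md^{k+1-m}\eta^2a_kz),\qquad\frac{P^*(x)}{Q^*(x)}=\begin{cases}S(k+1)+p_k(z)&\text{if }k<m-1,\\4B\,p_k(z)&\text{if }k=m-1.\end{cases}$$

Let $\tau$ be a sufficiently large fixed power of $s$. We can construct $P_0,Q\in\mathbf Z[1/B][x]$ within $2^{-\tau}$ of $P^*,Q^*$ on all the discs, with degrees and coefficient bit lengths at most $\tau^c$. Here $c$ is an absolute integer constant, independent of $d$.

To do this, truncate the Taylor series on each disc at degree $2\tau$ and round the coefficients to multiples of $2^{-4\tau}$. This is accurate enough, since the functions are bounded on $|z|\le4$ uniformly in $d$. Multiply the $k$-th polynomial by $\kappa^{\circ j}(L_k)$, where $\kappa(t)=3t^2-2t^3$, and sum over $k$. We have $|\kappa(t)|\le4|t|^2$ for $|t|\le\frac12$, and $\kappa(1-t)=1-\kappa(t)$. So the multiplier is within $2^{-2^j}$ of $\delta_{ik}$ on $\mathcal D_i$, and the least $j$ with $2^j\ge\tau^3$ suffices.

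Now set
$$d=\tau^{c+2},\qquad P=B^{1-d}x^d+P_0+e\,2^{-2\tau},$$
where $e\in\{0,\dots,\deg Q\}$ is chosen so that $P$ and $Q$ are coprime. Let $f=P/Q$, and let $F$ be the homogenization of $(P,Q)$ in degree $d$. The whole construction takes polynomial time.

### 7.4. The infimum

At every prime $p$, the coefficient $B^{1-d}$ has maximal absolute value among the coefficients of $F$. For $p\nmid B$ it is a unit and the others are integral; for $p\mid B$ this follows from the choice of $d$. Hence $G_p(x)\le\log\|x\|_p-\log|B|_p$, with equality at $(1,0)$ because $F(1,0)=(B^{1-d},0)$. Thus $\sum_pm_p=-\log B$.

At infinity, the maximum principle applied to the $F^n$ gives $m_\infty=-\max_\theta G_\infty(e^{i\theta},1)$. If $|x|\ge2B|y|$, the choice of $d$ gives
$$F(x,y)=B(x/B)^d(1+\epsilon',\epsilon''),\qquad|\epsilon'|,|\epsilon''|\le2^{-d/2}.$$
This region is therefore stable under $F$, and on it $G_\infty=\log|x/B|+O(2^{-d/2})$.

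On the discs $\mathcal D_k$ we have $|B^{1-d}x^d|\le B2^{-d}$. So the orbit $x_k=f^k(e^{i\theta})$ satisfies
$$x_k=Sk+z_k+O(2^{-\tau})\quad(k<m),\qquad x_m=4Bz_m+O(2^{-\tau}).$$
In particular $|x_m|\ge2B$, and
$$\begin{aligned}d^mG_\infty(e^{i\theta},1)&=\sum_{k<m}d^{m-k-1}\log|Q(x_k)|+G_\infty(x_m,1)\\&=\log4+2^m\Bigl(y_m-\eta^2\sum_{k<m}a_k\Re z_k\Bigr)+O(d^m2^{-\tau}).\end{aligned}$$
As $\log d^m=m(c+2)\log\tau$, the last error is below $\eta^3/20$ when $\tau$ is a large enough power of $s$.

Let $I=\inf(h-\hat h)$. Theorem 2.1(a) and (7.2) give
$$\left|\frac{-d^m(I+\log B)-\log4}{2^m\eta^3}-\max V\right|\le\frac1{10}.$$
By (7.1), knowing $I$ to within $d^{-m}\eta^3/20$ decides the instance. This precision has polynomially many bits, which proves Theorem 2.1(d). ∎

## 8. Examples

### 8.1. A non-integral equation

The curve $y^2=x^3+\frac15x^2+5$ has
$$(b_2,b_4,b_6,b_8)=(\tfrac45,0,20,4),\qquad\Delta=-\frac{2^4\cdot16879}{5^2},\qquad j=-\frac{2^8}{5^4\cdot16879}.$$
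At $5$ we find $\mu=5$, $\beta=5^{-4}$, $J=4\log5$ and $t=\log5$. Hence $m_5=-\frac14\log5$ and $M_5=0$. With the normalization of §2.3, the closure of the set of values of $h-\hat h$ is
$$\bigl[m_\infty-\tfrac14\log5,\ \ M_\infty+\tfrac23\log2+\tfrac14\log16879\bigr].$$

### 8.2. The map $x^2-2$

Here all finite terms vanish. Writing $x=w+w^{-1}$ with $|w|\ge1$, we have $\phi_\infty=\log^+|x|-\log|w|$. Its maximum is attained at $x=2$ and its minimum at $x=i$. The values of $h-\hat h$ are therefore dense in
$$\Bigl[-\log\frac{1+\sqrt5}2,\ \log2\Bigr].$$
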